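\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm, bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\twonorm}[1]{\|#1\|_2}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ww}{\bm{w}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\A}{\bm{A}}
\newcommand{\U}{\bm{U}}
\newcommand{\OM}{\bm{\Omega}}

\title{A Short Proof of Exponential Instability \\ in the Analysis Cosparse Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

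\begin{document}
\maketitle

\begin{abstract}
For sparse vectors and low-rank matrices, the manifold dimension predicts, up to logarithmic factors, how many measurements are needed for stable recovery. Giryes, Plan and Vershynin showed that this prediction fails in the cosparse analysis model. For the two-dimensional finite difference operator and for a Gaussian analysis operator, every estimator amplifies the noise exponentially on signal sets of manifold dimension two and one, respectively.

We give a short, self-contained proof of both theorems. It uses no packings, hypothesis tests or concentration theorems. We bound one exponential moment of a random signal, and a single application of Jensen's inequality turns this into a bound on the error. The argument also improves both lower bounds by a factor equal to the square root of the effective dimension.
\end{abstract}

\section{Introduction}

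A signal with few degrees of freedom can often be reconstructed from few measurements. In the usual formulation, one wishes to estimate $\x \in \R^d$ after observing
\begin{equation}
\label{eq:model}
\y = \A\x + \z, \qquad \z \sim \NN(0,\sigma^2 \Id),
\end{equation}
where $\A \in \R^{m\times d}$ is known and $\sigma>0$. When $\x$ is a sparse vector \cite{CandesTao, Donoho} or a low-rank matrix \cite{CandesPlan}, the number $m$ need only exceed the number of degrees of freedom by logarithmic factors. This paper concerns a model in which the same rule fails, and gives a simple explanation of the failure.

\subsection{The Cosparse Analysis Model}

In the cosparse model \cite{Nam}, a signal is orthogonal to many rows of a given operator $\OM \in \R^{p\times d}$. Write $\OM_\Lambda$ for the submatrix formed by the rows in $\Lambda \subset \{1,\dots,p\}$. The signals of \emph{manifold dimension} $b$ form the cone
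\[
K_b := \bigcup_{\Lambda:\ \dim \ker \OM_\Lambda = b} \ker \OM_\Lambda .
\]

We consider two operators. The first, called 2D-DIF, acts on $N\times N$ images, so that $d=N^2$. It returns the differences $X_{i,j}-X_{i,j+1}$ and $X_{i,j}-X_{i+1,j}$, with indices taken modulo $N$. Here $K_2$ consists of the images that are constant on each part of some partition of the pixels into two nonempty connected sets. The second operator has independent standard normal entries. Almost surely, its cone $K_1$ is the union of the lines $\ker\OM_\Lambda$ with $|\Lambda|=d-1$. We assume $p\ge d-1$, since otherwise $K_1$ is empty.

Without noise, $2b$ generic measurements determine every signal in $K_b$ \cite{Nam}. The guarantees for stable recovery, such as \cite{CENR, NeedellWard, KRZ}, may ask for many more. Giryes, Plan and Vershynin \cite{GPV} proved that this gap cannot be closed. If the operator norm of $\A$ is at most one, then the worst-case expected error of any estimator is at least
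\begin{equation}
\label{eq:GPV}
C\sigma \exp\Big(\frac{cd}{m}\Big)
\qquad\text{and}\qquad
C\sigma \exp\Big(c\,\frac{d-1}{m}\Big(1-\frac{d-2}{p}\Big)\Big)
\end{equation}
in the first and second example, respectively, where $C,c>0$ are absolute constants.

\subsection{Our Contribution}

We prove both bounds in the following stronger form. An estimator is any measurable function of $\y$. In both theorems one may take $C=1/432$ and $c=1/144$; these values are not optimized.

\begin{theorem}
\label{thm:TV}
Let $d=N^2\ge4$ and let $\OM$ be the 2D-DIF operator. For every $m\ge1$, every $\A\in\R^{m\times d}$ with $\|\A\|\le1$ and every estimator $\hat{\x}$ in the model \eqref{eq:model},
\[
\sup_{\x\in K_2}\E\twonorm{\hat{\x}(\y)-\x}\ \ge\ C\sigma\sqrt d\,\exp(cd/m).
\]
\end{theorem}

\begin{theorem}
\label{thm:Gauss}
Let $\OM\in\R^{p\times d}$, $p\ge d-1$, have independent standard normal entries, and put $n:=\min(d,\,p-d+2)$. With probability at least $1-e^{-n/16}$, the matrix $\OM$ has the following property. For every $m\ge1$, every $\A\in\R^{m\times d}$ with $\|\A\|\le1$ and every estimator $\hat{\x}$ in the model \eqref{eq:model},
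\[
\sup_{\x\in K_1}\E\twonorm{\hat{\x}(\y)-\x}\ \ge\ C\sigma\sqrt n\,\exp(cn/m)
\ \ge\ C\sigma \exp\Big(c\,\frac{d-1}{m}\Big(1-\frac{d-2}{p}\Big)\Big).
\]
\end{theorem}

The expectations are over the noise, and both $\A$ and $\hat{\x}$ may depend on $\OM$. The statement in \cite{GPV} leaves the probability over $\OM$ implicit, although its proof averages over $\OM$. Remark~\ref{rem:exception} shows that an exceptional event has to be allowed.

The proof in \cite{GPV}, which is the only one we know of, has two stages. The first builds a large packing of the signal set by random selection and a union bound. It relies on Hoeffding's inequality, Serfling's inequality for sampling without replacement, and concentration on the sphere. The second uses a volumetric bound to find two points of the packing with nearly equal measurements, analyzes the optimal test between them, and reduces estimation to testing.

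We replace both stages by computations with a single quantity. For a random vector $\bxi$ in a Euclidean space, let
\begin{equation}
\label{eq:Q}
Q_n(\bxi):=\sup_{\uu}\ \E e^{-n\twonorm{\bxi-\uu}},
\end{equation}
where $\uu$ ranges over that space. This is small when no fixed guess is likely to be close to $\bxi$. The definition is convenient in three ways. For random signs, it is bounded by a product over the coordinates. For Gaussian $\OM$, if we pair up the rows and select one from each pair, it is bounded through a binomial generating function. Finally, the exponent is the loss itself, so Jensen's inequality gives the expected error directly. Apart from the triangle inequality, the only general inequalities we invoke are those of Cauchy--Schwarz, Markov and Jensen.

Several ingredients come from earlier work. From \cite{GPV} we take the idea of an image with many freely chosen pixels, and the idea of conditioning on the rows shared by two Gaussian signals. Proposition~\ref{prop:main} is an instance of Shannon's comparison between rate--distortion and channel capacity \cite{Shannon}, proved by the standard change of measure. Quantities like \eqref{eq:Q} appear in the abstract Shannon lower bound \cite{Kostina, RBK}. Capacity arguments were applied to sparse recovery in \cite{ASZ, PriceWoodruff}, and the use of a prior in place of a packing is developed in \cite{DuchiWainwright, CGZ}. Passing to two independent copies and selecting one element from each block are also familiar devices. Our contribution is to combine these so that one elementary estimate, Lemma~\ref{lem:signs}, yields both theorems.

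\subsection{Organization}

Section~\ref{sec:proofs} contains the complete proofs, followed by a remark on the probability in Theorem~\ref{thm:Gauss}. Section~\ref{sec:conc} concludes.

\section{Proofs of Theorems \ref{thm:TV} and \ref{thm:Gauss}}
\label{sec:proofs}

For each operator we find a random unit signal whose exponential moment \eqref{eq:Q} is exponentially small. We then show that such a signal, suitably scaled, is hard to estimate. Both constructions use the following computation.

\begin{lemma}[Random signs]
\label{lem:signs}
If $\bxi$ takes values in $\{\pm 1/\sqrt n\}^n$ and $q$ of its coordinates have independent uniform signs, then $Q_n(\bxi)\le(3/4)^q$. If $\bth$ is uniform on the unit sphere of $\R^n$, then $Q_n(\bth)\le(3/4)^n$.
\end{lemma}

\begin{proof}
Fix $\uu$ and let $I$ be the set of these $q$ coordinates. By Cauchy--Schwarz, $n\twonorm{\bxi-\uu}\ge\sum_{i\in I}\sqrt n\,|\xi_i-u_i|$. The summands are independent, and each is at least $1$ for at least one of the two signs of $\xi_i$. Hence
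\[
\E e^{-n\twonorm{\bxi-\uu}}\le\Big(\frac{1+e^{-1}}2\Big)^q\le\Big(\frac34\Big)^q .
\]
For the sphere, take $q=n$ and write $\bth=\U\bxi$, where $\U$ is a uniformly random orthogonal matrix independent of $\bxi$. Condition on $\U$ and apply the last bound at the point $\U^{-1}\uu$.
\end{proof}

\subsection{A random signal for the 2D-DIF operator}

\begin{lemma}
\label{lem:TV}
In the setting of Theorem~\ref{thm:TV}, there is a random unit vector $\bxi\in K_2$ with $Q_d(\bxi)\le e^{-d/36}$.
\end{lemma}

\begin{proof}
Let $N\ge3$. Mark the first column $+$ and the last column $-$. Between these columns, mark the odd rows alternately $+$ and $-$, and if $N$ is even mark the last row $+$. The unmarked pixels are \emph{free}. For $N=7$ the pattern is
\[
\begin{array}{ccccccc}
+&+&+&+&+&+&-\\
+&?&?&?&?&?&-\\
+&-&-&-&-&-&-\\
+&?&?&?&?&?&-\\
+&+&+&+&+&+&-\\
+&?&?&?&?&?&-\\
+&-&-&-&-&-&-
\end{array}
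\]
There are $q=(N-2)\lfloor (N-1)/2\rfloor\ge d/9$ free pixels. For $N=2$, mark the two diagonal pixels $+$ and $-$, so that $q=2\ge d/9$.

The pixels marked $+$ form a connected set, as do those marked $-$, and every free pixel has a neighbor in each set. So both sets stay connected however we fill in the free pixels. Fill them with independent uniform signs and give every pixel magnitude $1/\sqrt d$. The result is a unit vector $\bxi\in K_2$, and Lemma~\ref{lem:signs} gives $Q_d(\bxi)\le(3/4)^{d/9}\le e^{-d/36}$.
\end{proof}

\subsection{A random signal for Gaussian $\OM$}

\begin{lemma}
\label{lem:Gauss}
In the setting of Theorem~\ref{thm:Gauss}, for every $\OM$ outside an event of probability at most $e^{-n/16}$, there is a random unit vector $\bxi\in K_1$ with $Q_n(\bxi)\le e^{-n/32}$.
\end{lemma}

\begin{proof}
Fix $n-1$ disjoint pairs of row indices and $d-n$ further indices. This is possible because $d+n-2\le p$. Let $\Lambda$ consist of the $d-n$ further indices and one index from each pair, chosen by independent fair coins. Then $|\Lambda|=d-1$, so almost surely $\ker\OM_\Lambda$ is a line in $K_1$. Let $\bxi$ be one of its two unit vectors, chosen by another fair coin.

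Repeat the construction with the same $\OM$ and new coins to obtain $\Lambda'$ and $\bxi'$. For every $\uu$, the triangle inequality gives
\[
\Big(\E\big[e^{-n\twonorm{\bxi-\uu}}\mid\OM\big]\Big)^2
=\E\big[e^{-n\twonorm{\bxi-\uu}-n\twonorm{\bxi'-\uu}}\mid\OM\big]
\le\E\big[e^{-n\twonorm{\bxi-\bxi'}}\mid\OM\big]=:W .
\]
Thus, with $\OM$ held fixed, $Q_n(\bxi)\le\sqrt W$.

We now average over $\OM$. The number $J:=|\Lambda'\setminus\Lambda|$ is $\mathrm{Binomial}(n-1,1/2)$. Condition on $\Lambda$, $\Lambda'$, $\OM_\Lambda$ and $\bxi$. This fixes the subspace $F:=\ker\OM_{\Lambda\cap\Lambda'}$, which contains $\bxi$ and has dimension $J+1$. The $J$ rows in $\Lambda'\setminus\Lambda$ are still independent standard Gaussian vectors, and $\bxi'$ is the randomly signed unit vector of $F$ orthogonal to them. By orthogonal invariance, $\bxi'$ is uniform on the unit sphere of $F$. Since $n\ge J+1$, Lemma~\ref{lem:signs}, applied in $F$ with $\uu=\bxi$, yields
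\[
\E W\le\E e^{-(J+1)\twonorm{\bxi'-\bxi}}\le\E\Big(\frac34\Big)^{J+1}=\frac34\Big(\frac78\Big)^{n-1}\le e^{-n/8}.
\]
By Markov's inequality, $W\le e^{-n/16}$ with probability at least $1-e^{-n/16}$.
\end{proof}

\subsection{Implications of a small exponential moment}

The remaining step does not involve $\OM$. We compare the measurements with pure noise of a larger variance, from which an estimator can only make a blind guess.

\begin{proposition}
\label{prop:main}
Let $K\subset\R^d$ be a cone and let $\alpha,n>0$. Suppose that a random unit vector $\bxi\in K$ satisfies $Q_n(\bxi)\le e^{-\alpha n}$. Then, in the model \eqref{eq:model} with $\|\A\|\le1$, every estimator satisfies
\[
\sup_{\x\in K}\E\twonorm{\hat{\x}(\y)-\x}\ \ge\ \frac{\alpha^{3/2}}2\,\sigma\sqrt n\,\exp\Big(\frac{\alpha n}{4m}\Big).
\]
\end{proposition}

\begin{proof}
Put $s:=\sigma e^{\alpha n/(2m)}$ and $R:=\sqrt{m(s^2-\sigma^2)}$. Take the random signal $\x:=R\bxi\in K$, independent of $\z$, so that $\E\twonorm{\y}^2\le R^2+m\sigma^2=ms^2$. It suffices to bound its average error $\E\twonorm{\hat{\x}(\y)-\x}$ from below, and we may assume that this is finite. Let $\varphi_t$ be the density of $\NN(0,t^2\Id)$ on $\R^m$, and set
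\[
Z:=e^{-n\twonorm{\bxi-\hat{\x}(\y)/R}}\ \frac{\varphi_s(\y)}{\varphi_\sigma(\y-\A\x)} .
\]
The denominator is the conditional density of $\y$ given $\bxi$, so it cancels when we integrate:
\[
\E Z=\int_{\R^m}\E\big[e^{-n\twonorm{\bxi-\hat{\x}(\ww)/R}}\big]\,\varphi_s(\ww)\,d\ww\ \le\ Q_n(\bxi)\le e^{-\alpha n}.
\]
By Jensen's inequality,
\[
-\alpha n\ \ge\ \E\log Z
=-\frac nR\,\E\twonorm{\hat{\x}(\y)-\x}-m\log\frac s\sigma+\Big(\frac m2-\frac{\E\twonorm{\y}^2}{2s^2}\Big).
\]
The term in parentheses is nonnegative, and $m\log(s/\sigma)=\alpha n/2$. Therefore
\[
\E\twonorm{\hat{\x}(\y)-\x}\ \ge\ \frac{\alpha R}2=\frac{\alpha\sigma}2\sqrt{m\,(e^{\alpha n/m}-1)} .
\]
The claim follows from $e^t-1=2e^{t/2}\sinh(t/2)\ge te^{t/2}$ with $t=\alpha n/m$.
\end{proof}

\subsection{Combining the estimates}

Apply Proposition~\ref{prop:main} with $\alpha=1/36$. With Lemma~\ref{lem:TV} and $n=d$, it gives Theorem~\ref{thm:TV}. With Lemma~\ref{lem:Gauss}, whose exceptional event depends on $\OM$ alone, it gives the first inequality of Theorem~\ref{thm:Gauss}. The second inequality follows from
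\[
(d-1)\Big(1-\frac{d-2}p\Big)=\frac{(d-1)(p-d+2)}p\le\min(d-1,\,p-d+2)\le n .
\]
Indeed, for $d\ge2$ both factors in the numerator are at most $p$, and for $d=1$ the left side vanishes. This proves both theorems. \qed

\begin{remark}[The exceptional event]
\label{rem:exception}
For bounded $n$, Theorem~\ref{thm:Gauss} holds almost surely after decreasing $C$. To see this, let $\bxi$ be a fixed unit vector of $K_1$ times a random sign. Then $Q_1(\bxi)\le3/4\le e^{-1/4}$, so Proposition~\ref{prop:main} gives error at least $\sigma/16$.

However, no absolute constants make the Gaussian bound in \eqref{eq:GPV} hold almost surely in all dimensions. Let $p=2d$ and $m=2$, and let $\A$ extract the first two coordinates. The set $K_1-K_1$ is a finite union of subspaces of dimension at most two, each with a rotation invariant law. Almost surely each of them meets $\ker\A$ only at the origin. So there is a number $t\ge1$ such that, with positive probability, $\twonorm{\vv}\le t\twonorm{\A\vv}$ on $K_1-K_1$. Multiplying the last $d-2$ columns of such an $\OM$ by $t$ divides the last $d-2$ coordinates of every signal by $t$. The new matrix therefore satisfies
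\[
\twonorm{\vv}\le2\twonorm{\A\vv}\qquad\text{for all }\vv\in K_1-K_1 .
\]
Hence the matrices with this property have positive Lebesgue measure, and so positive Gaussian measure. For any of them, the least squares estimator over $K_1$ satisfies $\twonorm{\A(\hat{\x}-\x)}\le2\twonorm{\z}$. Its expected error is thus at most $4\sqrt2\,\sigma$, whereas the bound in \eqref{eq:GPV} tends to infinity with $d$.
\end{remark}

\section{Conclusion}
\label{sec:conc}

Both lower bounds of \cite{GPV} have the same source. A cosparse signal with only one or two real parameters can also encode many independent binary choices: the signs of the free pixels, or one row out of each pair. These choices make the exponential moment \eqref{eq:Q} small, and Jensen's inequality then forces a large error.

The additional factor $\sqrt d$, obtained for 2D-DIF and for Gaussian $\OM$ with $p\ge2d-2$, has the right order. Indeed, for $m=d$ and $\A=\Id$, the estimator $\hat{\x}=\y$ has expected error at most $\sigma\sqrt d$. Since Proposition~\ref{prop:main} holds for any cone, extending the result to another analysis operator requires only a random signal for which \eqref{eq:Q} is small.

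\end{document}
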